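\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{c\phi}
\newcommand{\cb}{\overline{c\phi}}
\newcommand{\CP}{\mathrm{C}\Phi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Congruences modulo $k^3$ for $k$-coloured Frobenius partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cb_k(n)$ be the number of $k$-coloured Frobenius partitions of $n$ which have order $k$ under cyclic permutation of the colours. Andrews and Kolitsch proved that $k^2$ divides $\cb_k(n)$. In 1993--1994, Sellers proved that $k^3$ divides $\cb_k(kn)$ for the primes $k\leq 11$, and asked what happens for larger primes and for composite $k$.

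We answer this question for every $k$. Sellers' congruence holds for all $n$ unless $k$ is a multiple of $3$ having a prime factor congruent to $2$ modulo $3$, and it fails for every such $k$. In particular, it holds for all prime powers. More generally, $\cb_k(n)$ is divisible by $k^2\gcd(k,n)$, up to one factor of $3$ in the exceptional cases. These results follow from an explicit formula for the number of coloured Frobenius partitions modulo the cube of each prime power exactly dividing $k$. We also prove a recent conjecture of Das, Nath and Sarma on $18$-coloured Frobenius partitions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Coloured Frobenius partitions and their congruences}

\subsubsection{Andrews' generating function}
Take $k$ copies of the non-negative integers, distinguished by the colours $1,\dots,k$, and order the coloured integers first by size and then by colour. A \emph{$k$-coloured Frobenius partition} of $n$ is an array
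$$\begin{pmatrix}\lambda_1&\cdots&\lambda_s\\ \mu_1&\cdots&\mu_s\end{pmatrix}$$
whose rows are strictly decreasing sequences of coloured integers, with $n=s+\sum\lambda_i+\sum\mu_i$. These objects were introduced by Andrews \cite{Andrews}, who denoted their number by $\cp_k(n)$. For example, $\cp_k(1)=k^2$, and $\cp_1(n)$ is the partition function $p(n)$.

With the notation $(a;q)_\infty=\prod_{j\geq0}(1-aq^j)$, Andrews showed that
\begin{equation}\label{eq:CT}
\CP_k(q):=\sum_{n\geq0}\cp_k(n)q^n=[z^0](-zq;q)_\infty^k(-z^{-1};q)_\infty^k=\frac{\Theta_k(q)}{(q;q)_\infty^k},
\end{equation}
where
$$\Theta_k(q):=\sum_{\substack{v\in\Z^k\\ v_1+\cdots+v_k=0}}q^{(v_1^2+\cdots+v_k^2)/2}$$
is the theta series of the root lattice $A_{k-1}$. Throughout the paper, arithmetic functions are equal to $0$ at arguments which are not integers.

\subsubsection{Congruences modulo $k^2$}
The cyclic group of order $k$ acts on $k$-coloured Frobenius partitions by rotating the colours. By M\"obius inversion, the number of partitions of $n$ whose orbit has size $k$ is
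\begin{equation}\label{eq:bar}
\cb_k(n)=\sum_{d\mid k}\mu(d)\,\cp_{k/d}(n/d).
\end{equation}
This number is obviously divisible by $k$. The following stronger statement is due to Andrews \cite{Andrews} when $k$ is prime, and to Kolitsch \cite{Kol87} in general.

\begin{theorem}[Andrews 1984, Kolitsch 1987]\label{th:AK}
For all positive integers $k$ and $n$, we have $\cb_k(n)\equiv0\pmod{k^2}$.
\end{theorem}

Equivalently, if $p^a$ is the exact power of a prime $p$ dividing $k$ and $a\geq1$, then
\begin{equation}\label{eq:AK}
\cp_k(n)\equiv \cp_{k/p}(n/p)\pmod{p^{2a}};
\end{equation}
see also the work of Chan, Wang and Yang \cite{CWY}.

\subsubsection{Congruences modulo $k^3$}
Kolitsch \cite{Kol89,Kol91} also found the identities
\begin{equation}\label{eq:Kol}
\cb_5(n)=5p(5n-1),\qquad \cb_7(n)=7p(7n-2),\qquad \cb_{11}(n)=11p(11n-5).
\end{equation}
Together with Ramanujan's congruences modulo $5^2$, $7^2$ and $11^2$, they give the cases $k=5,7,11$ of the following theorem \cite{Sel93,Sel94}.

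\begin{theorem}[Sellers 1993, 1994]\label{th:Sellers}
Let $k\in\{2,3,5,7,11\}$. Then
\begin{equation}\label{eq:Sellers}
\cb_k(kn)\equiv0\pmod{k^3}\qquad\text{for all } n\geq1.
\end{equation}
\end{theorem}

Sellers asked whether congruences of this form also hold for larger primes, or for composite $k$. Baruah and Sarmah \cite{BS} settled the case $k=4$, where the modulus can be raised to $4^4$. These proofs use expressions for $\CP_k(q)$ which are specific to one value of $k$, and to our knowledge the general question has remained open, even for prime $k$. The argument for $5$, $7$ and $11$ does not extend, since both \eqref{eq:Kol} and Ramanujan's congruences stop at $11$.

\subsection{Statement of results}

\subsubsection{The answer to Sellers' question}
We show that \eqref{eq:Sellers} is a general phenomenon, and that the only obstruction comes from the prime $3$.

\begin{definition}
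A positive integer is \emph{exceptional} if it is divisible by $3$ and has a prime factor congruent to $2$ modulo $3$.
\end{definition}

The first exceptional integers are $6,12,15,18,24,30,33$. Our first result strengthens Theorem \ref{th:AK}.

\begin{theorem}\label{th:gcd}
For all positive integers $k$ and $n$, we have
$$3\,\cb_k(n)\equiv0\pmod{k^2\gcd(k,n)}.$$
If $k$ is not exceptional, then
$$\cb_k(n)\equiv0\pmod{k^2\gcd(k,n)}.$$
\end{theorem}

For exceptional $k$, the factor $3$ cannot be removed, even when $n$ is restricted to multiples of $k$.

\begin{theorem}[Answer to Sellers' question]\label{th:answer}
The congruence \eqref{eq:Sellers} holds if and only if $k$ is not exceptional.
\end{theorem}

\begin{example}
We have $\cb_{13}(13n)\equiv0\pmod{13^3}$ and $\cb_{10}(10n)\equiv0\pmod{10^3}$ for all $n\geq1$. On the other hand,
$$\cb_6(6)=81882-82-9+1=2^7\cdot3^2\cdot71.$$
\end{example}

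\subsubsection{An explicit formula}
Both theorems come from a computation of the next term in \eqref{eq:AK}. Let $\theta=q\frac{d}{dq}$, and define integers $\gamma_k(n)$ by
$$g_k(q)=\sum_{n\geq1}\gamma_k(n)q^n:=\frac{\theta\Theta_k(q)}{(q;q)_\infty^k}.$$
Given a prime $p$, we put
$$\sigma^*(n):=\sum_{d\mid n,\ p\nmid d}d^{-3}.$$
Congruences modulo powers of $p$ are understood in the ring $\Z_{(p)}$ of rational numbers with denominator prime to $p$. We write $\chi(\mathcal S)=1$ if the statement $\mathcal S$ holds, and $\chi(\mathcal S)=0$ if it does not.

\begin{theorem}\label{th:formula}
Let $p$ be a prime dividing $k$, and let $p^a$ be the exact power of $p$ dividing $k$. For all $n\geq1$, we have
$$\cp_k(n)\equiv\cp_{k/p}(n/p)+k^2n\sum_{0\leq j<n/p}\cp_{k/p}(j)\,\sigma^*(n-pj)+\chi(p\leq3)\,k^2\gamma_{k/p}(n/p)\pmod{p^{3a}}.$$
\end{theorem}

\begin{example}
For $k=p=5$ and $n=6$, we have $\cp_5(6)=25\cdot913$, and both $913$ and $6(\sigma^*(6)+\sigma^*(1))$ are congruent to $3$ modulo $5$. For $k=6$ and $p=n=3$, the theorem reads $1588\equiv4+108+72\pmod{27}$.
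\end{example}

\subsubsection{Congruences in other progressions}
By \eqref{eq:AK}, the number $\cp_k(n)$ is divisible by $p^{2a}$ whenever $p\nmid n$. Theorem \ref{th:formula} determines the residue classes modulo $p$ in which this can be improved.

\begin{corollary}\label{cor:prog}
Let $k,p,a$ be as in Theorem \ref{th:formula}, and let $0<r<p$. Then
$$\cp_k(pn+r)\equiv0\pmod{p^{2a+1}}\qquad\text{for all }n\geq0$$
if and only if $(p,r)\in\{(3,2),(7,3),(7,5),(7,6)\}$.
\end{corollary}

Some instances of these congruences are known. For example, by \eqref{eq:Kol}, the case $k=7$ is equivalent to Ramanujan's congruences $p(49n+r)\equiv0\pmod{49}$ for $r=19,33,40$.

Finer progressions can give higher powers. Das, Nath and Sarma \cite[Conjecture 5.1]{DNS} recently conjectured that
\begin{equation}\label{eq:DNS}
\cp_{18}(30n+19)\equiv\cp_{18}(30n+25)\equiv0\pmod{16}.
\end{equation}
We prove a more precise statement.

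\begin{theorem}\label{th:18}
For all $n\geq0$, we have
$$\cp_{18}(6n+1)\equiv4\,\chi(24n+1\text{ is a square})\pmod{16}.$$
In particular, \eqref{eq:DNS} holds.
\end{theorem}

Our proof of Theorem \ref{th:formula} starts by comparing the $p$-th power of the product in \eqref{eq:CT} with the same product in the variables $z^p,q^p$, and expanding their quotient as an exponential. This device goes back to Dwork. It was used, for instance, by Schwarz, Vologodsky and Walcher \cite{SVW} to obtain congruences modulo squares, and by M\"uller \cite{Muller} to extend Jacobsthal's congruence for binomial coefficients \cite{Jacobsthal} to a class of series attached to rational functions of one variable. The new ingredient here is an exact evaluation of the quadratic term for Jacobi's triple product (Lemma \ref{lem:square}).

\medskip

The paper is organised as follows. In Section \ref{sec:CT}, we set up our notation for constant terms and study the series $g_k$. In Section \ref{sec:formula}, we prove Theorem \ref{th:formula}. Section \ref{sec:cons} contains the proofs of the other results. The failure of \eqref{eq:Sellers} for exceptional $k$ relies on a non-vanishing statement, whose proof is the only place where we use modular forms. We postpone it to Section \ref{sec:nonvan}.

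\section{Constant terms}\label{sec:CT}

\subsection{Definitions}
We work in $\Q[[x,y]]$, with $x=zq$ and $y=z^{-1}$, so that $q=xy$. Every series $f$ in this ring can be written uniquely as
$$f=\sum_{s\in\Z}f_s\,z^{-s},\qquad f_s\in\Q[[q]].$$
We call $f$ \emph{symmetric} if it is invariant under the exchange of $x$ and $y$, that is, if $f_{-s}=q^sf_s$ for all $s$. For symmetric $f$ and $h$, we have
\begin{equation}\label{eq:sym}
(fh)_0=f_0h_0+2\sum_{s\geq1}q^sf_sh_s.
\end{equation}
We use the derivations $D=x\partial_x-y\partial_y$ and $\theta=x\partial_x$. In the variables $z$ and $q$, they are $z\partial_z$ and $q\partial_q$, so that $(Df)_s=-sf_s$ and $(\theta f)_s=\theta(f_s)$.

Let
$$F:=(x;q)_\infty(y;q)_\infty.$$
This series is symmetric, and
\begin{equation}\label{eq:log}
\log F=-\sum_{m\geq1}\frac{x^m+y^m}{m(1-q^m)}.
\end{equation}
By Jacobi's triple product identity,
$$J:=(q;q)_\infty F=\sum_{j\in\Z}(-z)^jq^{j(j+1)/2}.$$
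Changing $z$ into $-z$ does not affect constant terms, so $(F^k)_0=\CP_k(q)$ and $(J^k)_0=\Theta_k(q)$. Finally, for $m\geq1$ we put
$$\beta_m:=\frac{q^m}{1-q^m}.$$

\subsection{The series $g_k$}
For a positive integer $L$, let
$$Y_L(q):=\sum_{s\geq1}s\,\beta_s\,(F^L)_s.$$

\begin{lemma}\label{lem:heat}
We have $Y_L\in L\Z[[q]]$ and $g_L=(1-L)Y_L$. In particular, $\gamma_L(n)$ is a multiple of $L(L-1)$ for all $n$.
\end{lemma}

\begin{proof}
The first claim follows from $s(F^L)_s=-(DF^L)_s=-L(F^{L-1}DF)_s$.

Let $\lambda=D\log F=D\log J$. The series for $J$ shows that $2\theta J=D^2J+DJ$, that is, $2\theta\log J=D\lambda+\lambda^2+\lambda$. Hence
$$2\theta\Theta_L=L\left(J^L(D\lambda+\lambda^2+\lambda)\right)_0.$$
The series $D(J^L)=LJ^L\lambda$ and $D(J^L\lambda)=J^L(L\lambda^2+D\lambda)$ have no constant term in $z$. Therefore
$$2\theta\Theta_L=(L-1)(J^LD\lambda)_0,$$
and so $2g_L=(L-1)(F^LD\lambda)_0$. By \eqref{eq:log}, the series $D\lambda$ is symmetric, with $(D\lambda)_0=0$ and $(D\lambda)_s=-s/(1-q^s)$ for $s\geq1$. Thus \eqref{eq:sym} gives $(F^LD\lambda)_0=-2Y_L$.
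\end{proof}

\begin{lemma}\label{lem:descent}
Let $p$ be a prime, $K$ a positive integer and $c\geq0$. For all $n\geq1$, we have
$$\gamma_{p^cK}(p^cn)\equiv p^c\gamma_K(n)\pmod{p^{c+1}}.$$
\end{lemma}

\begin{proof}
Put $L=p^cK$ and $Q=q^{p^c}$, and write $\Theta_L=\sum r_L(m)q^m$. Since $J(z,q)^L\equiv J(z^{p^c},Q)^K\pmod p$, we have $r_L(p^cm)\equiv r_K(m)\pmod p$. By Lemma \ref{lem:heat}, the series $p^{-c}\theta\Theta_L$ has integer coefficients, so that
$$p^{-c}g_L(q)\equiv\frac{p^{-c}\theta\Theta_L(q)}{(Q;Q)_\infty^K}\pmod p.$$
On the right-hand side, the terms whose exponent is a multiple of $p^c$ add up to
$$\frac{\sum_m m\,r_L(p^cm)Q^m}{(Q;Q)_\infty^K}\equiv g_K(Q)\pmod p.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th:formula}}\label{sec:formula}

\subsection{An exponential expansion}
In this section, $p$ is a prime, $k=pL$, and $p^a$ is the exact power of $p$ dividing $k$. Let
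$$\Delta:=\CP_k(q)-\CP_L(q^p),\qquad \mathcal E:=\sum_{n\geq1}\sigma^*(n)q^n,$$
and consider the symmetric series
$$P:=F(x^p,y^p)^L,\qquad G:=\sum_{m\geq1,\ p\nmid m}\frac{x^m+y^m}{m(1-q^m)}.$$
Both have coefficients in $\Z_{(p)}$, and $P_0=\CP_L(q^p)$. All the coefficients of $DP$ and $\theta P$ are divisible by $pL=k$. In particular,
\begin{equation}\label{eq:DP}
sP_s\equiv0\quad\text{for all $s$},\qquad \theta P_0\equiv0\pmod{p^a}.
\end{equation}
The second term on the right-hand side in Theorem \ref{th:formula} is the coefficient of $q^n$ in $k^2\theta(P_0\mathcal E)$. By \eqref{eq:DP}, the theorem is therefore equivalent to
\begin{equation}\label{eq:goal}
\Delta\equiv k^2P_0\,\theta\mathcal E+\chi(p\leq3)\,k^2g_L(q^p)\pmod{p^{3a}}.
\end{equation}

By \eqref{eq:log}, we have $p\log F(x,y)=\log F(x^p,y^p)-pG$, and so $F^k=P\exp(-kG)$. Moreover $P_s=0$ when $p\nmid s$, while $G_s=0$ when $p\mid s$. Hence $(PG)_0=0$, and
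\begin{equation}\label{eq:expansion}
\Delta=\sum_{j\geq2}\frac{(-k)^j}{j!}(PG^j)_0.
\end{equation}

\subsection{The quadratic term}
In this subsection, $\sum'$ denotes a sum restricted to integers $m$ prime to $p$.

\begin{lemma}\label{lem:square}
We have $(G^2)_0=2\theta\mathcal E$. If $s$ is a positive multiple of $p$, then
$$(1-q^s)(G^2)_s=H_s+4s\sideset{}{'}\sum_{m\geq1}\frac{\beta_m}{m(s^2-m^2)},\qquad\text{where }H_s:=\sideset{}{'}\sum_{0<m<s}\frac1{m(s-m)}.$$
\end{lemma}

\begin{proof}
For $m\geq1$ prime to $p$, we have $G_m=(1+\beta_m)/m$ and $G_{-m}=\beta_m/m$. Thus
$$(G^2)_0=2\sideset{}{'}\sum_{m\geq1}\frac{q^m}{m^2(1-q^m)^2}=2\sideset{}{'}\sum_{m\geq1}\ \sum_{d\geq1}\frac{md}{m^3}q^{md}=2\theta\mathcal E.$$
For a positive multiple $s$ of $p$, we have
$$(G^2)_s=\sideset{}{'}\sum_{0<m<s}\frac{(1+\beta_m)(1+\beta_{s-m})}{m(s-m)}+2\sideset{}{'}\sum_{m\geq1}\frac{\beta_m(1+\beta_{s+m})}{m(s+m)}.$$
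We now use the identities
$$(1-q^s)(1+\beta_m)(1+\beta_{s-m})=1+\beta_m+\beta_{s-m},\qquad (1-q^s)\beta_m(1+\beta_{s+m})=\beta_m-\beta_{s+m}.$$
Collecting the terms in $\beta_m$, we obtain
\begin{align*}
(1-q^s)(G^2)_s&=H_s+\sideset{}{'}\sum_{0<m<s}\frac{2\beta_m}{m(s-m)}+\sideset{}{'}\sum_{m\geq1}\frac{2\beta_m}{m(s+m)}-\sideset{}{'}\sum_{m>s}\frac{2\beta_m}{m(m-s)}\\
&=H_s+\sideset{}{'}\sum_{m\geq1}\frac{2\beta_m}{m}\left(\frac1{s-m}+\frac1{s+m}\right),
\end{align*}
which is the desired formula.
\end{proof}

The next lemma is a form of Wolstenholme's theorem.

\begin{lemma}\label{lem:H}
If $s$ is a positive multiple of $p$, then $H_s-\chi(p\leq3)\,s/p\in s\Z_{(p)}$.
\end{lemma}

\begin{proof}
Let $p^e$ be the exact power of $p$ dividing $s$. Inversion permutes the units modulo $p^e$, so
$$H_s\equiv-\sideset{}{'}\sum_{0<m<s}m^{-2}\equiv-\frac{s}{p^e}\sideset{}{'}\sum_{0<m<p^e}m^2=-s\,\frac{(p-1)(2p^{2e-1}-1)}6\pmod{p^e}.$$
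The last fraction lies in $\Z_{(p)}$ if $p\geq5$, and in $-\frac1p+\Z_{(p)}$ if $p\leq3$.
\end{proof}

\begin{proposition}\label{prop:quad}
We have
$$\frac{k^2}2(PG^2)_0\equiv k^2P_0\,\theta\mathcal E+\chi(p\leq3)\,k^2Y_L(q^p)\pmod{p^{3a}}.$$
\end{proposition}

\begin{proof}
The denominators $m(s^2-m^2)$ in Lemma \ref{lem:square} are prime to $p$. By \eqref{eq:sym} and the two lemmas above, there are series $R_s\in\Z_{(p)}[[q]]$ such that
$$\frac12(PG^2)_0=P_0\,\theta\mathcal E+\sum_{s\geq1,\ p\mid s}\beta_sP_s\left(\chi(p\leq3)\frac sp+sR_s\right).$$
By \eqref{eq:DP}, the terms involving $R_s$ vanish modulo $p^a$. Finally, $P_{pt}(q)=(F^L)_t(q^p)$, so the sum of the terms $\frac sp\beta_sP_s$ is $Y_L(q^p)$.
\end{proof}

\subsection{The terms of higher order}
We now prove \eqref{eq:goal} when $p^a\neq2$. Let $v_p$ denote the $p$-adic valuation, and recall that $v_p(j!)\leq(j-1)/(p-1)$. If $j\geq3$ and $v_p(j!)\leq j-3$, then $v_p(k^j/j!)\geq3a$, so the $j$-th term of \eqref{eq:expansion} vanishes modulo $p^{3a}$.

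\medskip
\noindent\textbf{Case 1: $p\geq5$.} The inequality $v_p(j!)\leq j-3$ holds for all $j\geq3$, and \eqref{eq:goal} follows from Proposition \ref{prop:quad}.

\medskip
\noindent\textbf{Case 2: $p=3$.} The inequality holds for all $j\geq4$. The coefficient of the cubic term is $-k^3/6=-k^2L/2$, which has valuation $3a-1$, so we only need $(PG^3)_0$ modulo $3$. As $G^3\equiv G(x^3,y^3)\pmod3$, this series is congruent to the one obtained by replacing $q$ with $q^3$ in
$$(F^LG)_0=2\sum_{s\geq1,\ 3\nmid s}\frac{\beta_s(F^L)_s}{s}\equiv2Y_L(q)\pmod3.$$
Here we used that $s^{-1}\equiv s\pmod3$ when $3\nmid s$. Hence the cubic term is congruent to $-k^2LY_L(q^3)$ modulo $3^{3a}$. Adding it to the quadratic term and applying Lemma \ref{lem:heat} gives \eqref{eq:goal}.

\medskip
\noindent\textbf{Case 3: $p=2$ and $a\geq2$.} Applying \eqref{eq:sym} to $G$ and $PG^{j-1}$, and using that $G_0=0$, we see that $(PG^j)_0$ is divisible by $2$. Thus the cubic term has valuation at least $3a$. For $j\geq4$, the $j$-th term has valuation at least
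$$aj-(j-1)+1\geq4a-2\geq3a.$$
Moreover, by Lemma \ref{lem:heat}, the series $k^2(Y_L-g_L)=k^2LY_L$ is divisible by $k^2L^2$, whose valuation is also $4a-2$. So \eqref{eq:goal} again follows from Proposition \ref{prop:quad}.

\subsection{The case $p^a=2$}
In this case the estimates above are too weak, and we argue directly. Now $L$ is odd, so $k^2\equiv4\pmod8$, and $g_L$ is even by Lemma \ref{lem:heat}. We therefore have to prove that
\begin{equation}\label{eq:goal2}
\Delta\equiv4\,\CP_L(q^2)\,\theta\mathcal E\pmod8.
\end{equation}

Put $q=u^2$ and $h(t,u):=(-tu;u^2)_\infty^L=\sum_ih_i(u)t^i$. Setting $z=t/u$ in \eqref{eq:CT} gives
\begin{equation}\label{eq:squares}
\CP_L(q)=\sum_ih_i(u)^2\equiv h(1,q)\pmod2.
\end{equation}
We have
$$h(t,u)^2=h(t^2,u^2)\prod_{m\text{ odd}}\left(1+\frac{2tu^m}{1+t^2u^{2m}}\right)^L=h(t^2,u^2)+2C(t,u),$$
where $C(t,u)=\sum_iC_i(u)t^i$ has integer coefficients and
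\begin{equation}\label{eq:C}
C(t,u)\equiv h(t^2,u^2)\sum_{m\text{ odd}}\frac{tu^m}{1+t^2u^{2m}}\pmod2.
\end{equation}
In particular, $C_i$ is even when $i$ is even. The equality in \eqref{eq:squares}, applied with $2L$ in place of $L$, now gives
$$\Delta=4\sum_ih_i(u^2)C_{2i}(u)+4\sum_iC_i(u)^2\equiv4C(1,q)\pmod8.$$
By \eqref{eq:squares} and \eqref{eq:C},
$$C(1,q)\equiv\CP_L(q^2)\sum_{m,d\text{ odd}}q^{md}\equiv\CP_L(q^2)\,\theta\mathcal E\pmod2.$$
This proves \eqref{eq:goal2}, and completes the proof of Theorem \ref{th:formula}.\qed

\section{Congruences for $\cb_k(n)$ and $\cp_k(n)$}\label{sec:cons}

\subsection{Proof of Theorems \ref{th:gcd} and \ref{th:answer}}
Fix a prime $p$ dividing $k$, write $k=p^ak'$ with $p\nmid k'$, and let $e=\min(a,v_p(n))$. For every positive integer $K$ prime to $p$, put
$$\delta_K(N):=\cp_{p^aK}(N)-\cp_{p^{a-1}K}(N/p).$$
Grouping the terms of \eqref{eq:bar} in pairs, we get
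\begin{equation}\label{eq:pairs}
\cb_k(n)=\sum_{d\mid k'}\mu(d)\,\delta_{k'/d}(n/d).
\end{equation}
All the integer arguments $n/d$ in this sum have the same $p$-adic valuation as $n$.

Let $N$ be an integer with this valuation. By Theorem \ref{th:formula},
$$\delta_K(N)\equiv\chi(p\leq3)\,p^{2a}K^2\gamma_{p^{a-1}K}(N/p)\pmod{p^{2a+e}}.$$
By Lemma \ref{lem:heat}, the right-hand side is divisible by $p^{3a-1}$. Hence $\delta_K(N)$ is divisible by $p^{2a+e}$, except possibly when $p\leq3$ and $e=a$. In that case $K^2\equiv1\pmod p$, and Lemma \ref{lem:descent} gives
\begin{equation}\label{eq:critical}
\delta_K(N)\equiv p^{3a-1}\gamma_K(N/p^a)\pmod{p^{3a}}.
\end{equation}
By Lemma \ref{lem:heat} again, this vanishes when $K\equiv1\pmod p$. The latter condition always holds when $p=2$. When $p=3$, it holds for all divisors $K$ of $k'$ unless $k$ is exceptional, and in any case at most one factor of $3$ is lost. Together with \eqref{eq:pairs}, this proves Theorem \ref{th:gcd}, and hence \eqref{eq:Sellers} for non-exceptional $k$.

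Now let $k=3^ak'$ be exceptional. By \eqref{eq:pairs} and \eqref{eq:critical},
$$\cb_k(kn)\equiv3^{3a-1}\sum_{\substack{K\mid k'\\K\equiv2\ (\mathrm{mod}\ 3)}}\mu(k'/K)\,\gamma_K(Kn)\pmod{3^{3a}}.$$
Theorem \ref{th:answer} therefore follows from the next proposition, which is proved in Section \ref{sec:nonvan}.

\begin{proposition}\label{prop:nonvan}
Let $k'$ be a positive integer prime to $3$ which has a prime factor congruent to $2$ modulo $3$. Then there is some $n\geq1$ such that
\begin{equation}\label{eq:nonvan}
\sum_{\substack{K\mid k'\\K\equiv2\ (\mathrm{mod}\ 3)}}\mu(k'/K)\,\gamma_K(Kn)\not\equiv0\pmod3.
\end{equation}
\end{proposition}

\begin{remark}
Let $p\geq5$ and $0\leq e<a$. By \eqref{eq:AK}, we have $\cp_{k/p}(j)\equiv0\pmod p$ for $0<j<p^{a-1}$. As $\sigma^*(p^e)=1$, Theorem \ref{th:formula} shows that $v_p(\cb_k(p^e))$ is exactly $2a+e$. The values $\cb_2(2)=2^3$ and $\cb_5(5)=5^3\cdot63$ show that the exponent $3$ in \eqref{eq:Sellers} cannot be increased in general either.
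\end{remark}

\subsection{Proof of Corollary \ref{cor:prog}}
Since $2a+1\leq3a$, Theorem \ref{th:formula} gives
$$\sum_{n\geq0}\cp_k(pn+r)q^n\equiv k^2r\,\CP_{k/p}(q)\sum_{n\geq0}\sigma^*(pn+r)q^n\pmod{p^{2a+1}}.$$
The series $\CP_{k/p}(q)$ is invertible. So the congruence of the corollary holds if and only if $\sigma^*(N)\equiv0\pmod p$ for all $N\equiv r\pmod p$.

Assume that this is the case. Then $r\neq1$, because $\sigma^*(1)=1$, and so $p\neq2$. Taking $N$ prime gives $r^3\equiv-1\pmod p$. Now let $t$ be any unit modulo $p$, and take for $N$ a product of two distinct primes congruent to $t$ and $r/t$. We obtain $(1+t^{-3})(1-t^3)\equiv0$, that is, $t^6\equiv1\pmod p$. Hence $p$ is $3$ or $7$.

For these two primes, $d^{-3}$ is congruent to the Legendre symbol $\left(\frac dp\right)$, so the condition $r^3\equiv-1$ says that $r$ is a quadratic non-residue. Conversely, if $N$ is a non-residue, then the contributions of $d$ and $N/d$ to $\sigma^*(N)$ cancel modulo $p$.\qed

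\subsection{Proof of Theorem \ref{th:18}}
Write $f_m=(q^m;q^m)_\infty$, and let
$$\varphi(q)=\sum_{j\in\Z}q^{j^2},\qquad\xi(q)=\sum_{j\in\Z}q^{(j+1/2)^2},\qquad B(z,q)=\sum_{j\in\Z}z^jq^{j^2/2}.$$
The coefficients of $\xi$ are even, and $\Theta_k=[z^0]B^k$. Separating the even and odd powers of $z$, we have
\begin{equation}\label{eq:B2}
B(z,q)^2=\varphi(q)B(z^2,q^2)+\xi(q)\sum_{j\in\Z}z^{2j+1}q^{(j+1/2)^2}.
\end{equation}

Raise \eqref{eq:B2} to the ninth power. Only even powers of the second summand contribute to the constant term, and both $\binom92\xi^2$ and $\xi^4$ are divisible by $16$. Since $\varphi^8\equiv1$ and $f_1^{16}\equiv f_2^8\pmod{16}$, we obtain
$$\CP_{18}(q)\equiv\frac{\varphi(q)^9\,\Theta_9(q^2)}{f_1^{18}}\equiv\frac{\varphi(q)}{f_1^2}\cdot\frac{\Theta_9(q^2)}{f_2^8}\pmod{16}.$$
We use the classical identities $\varphi(q)=f_2^5/(f_1^2f_4^2)$ and $\varphi(q)^2=\varphi(q^2)^2+4qf_8^4/f_4^2$ (see, e.g., \cite{Berndt}). The first gives $\varphi(q)/f_1^2=\varphi(q)^2f_4^2/f_2^5$, and by the second the odd part of this series is $4qf_8^4/f_2^5$. As $f_4^4\equiv f_1^{16}\pmod4$, it follows that
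\begin{equation}\label{eq:odd18}
\sum_{n\geq0}\cp_{18}(2n+1)q^n\equiv4\frac{f_4^4}{f_1^{13}}\Theta_9(q)\equiv4f_1^3\,\Theta_9(q)\pmod{16}.
\end{equation}

Next, $B(z,q)^8\equiv B(z^4,q^4)^2\pmod4$. Expanding the right-hand side by \eqref{eq:B2}, multiplying by $B(z,q)$ and taking the constant term, we find
$$\Theta_9(q)\equiv\varphi(q^4)\varphi(q^{36})+\xi(q^4)\xi(q^{36})\equiv1+2\sum_{m\geq1,\ 3\nmid m}q^{4m^2}\pmod4.$$
By Jacobi's identity,
$$f_1^3=\sum_{j\geq0}(-1)^j(2j+1)q^{j(j+1)/2}\equiv\sum_{j\geq0}q^{j(j+1)/2}\pmod4.$$
The exponents $4m^2$ are congruent to $1$ modulo $3$, and no triangular number is congruent to $2$ modulo $3$. So, modulo $16$, the coefficient of $q^{3n}$ in \eqref{eq:odd18} is $4$ if $3n$ is triangular, that is, if $24n+1$ is a square, and is $0$ otherwise.

Finally, $24n+1$ is not a square when $n\equiv3,4\pmod5$, which gives \eqref{eq:DNS}.\qed

\section{Proof of Proposition \ref{prop:nonvan}}\label{sec:nonvan}

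Let $\mathcal K$ be the set of divisors $K\equiv2\pmod3$ of $k'$ such that $k'/K$ is squarefree. These are the indices which contribute to \eqref{eq:nonvan}. The set $\mathcal K$ is not empty, and we denote its largest element by $K_0$. If $k'\equiv2\pmod3$, then $K_0=k'$. Otherwise $K_0=k'/\ell$, where $\ell$ is the smallest prime factor of $k'$ congruent to $2$ modulo $3$. In this section, all congruences are modulo $3$.

\subsection{The case $K_0\geq17$}
Let $q=e^{2\pi i\tau}$, and for a form $f$ of weight $w$, write $(f|S)(\tau)=\tau^{-w}f(-1/\tau)$. We use the following consequence of the $q$-expansion principle \cite[\S1.6]{Katz}: \emph{if $f$ is a weakly holomorphic modular form of integral weight on $\Gamma_1(N)$ whose Fourier coefficients lie in $3\Z$, then the Fourier coefficients of $f|S$ lie in $3\Z[1/N,e^{2\pi i/N}]$.} We take $N=8k'$, which is prime to $3$.

Let $\eta$ be Dedekind's eta function, and let $E_2=1-24\sum\sigma_1(n)q^n$ and $E_4=1+240\sum\sigma_3(n)q^n$. For $K\in\mathcal K$, put
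$$u_K=\frac{\eta(K\tau)}{\eta(\tau)^K},\qquad M_K=u_K\Theta_K,\qquad A=2E_2(2\tau)-E_2(\tau),\qquad B_K=\frac{E_4(\tau)-E_4(K\tau)}{240}.$$
The function $M_K$ is modular of weight $0$ on $\Gamma_1(8K)$. For odd $K$, this follows from the usual criterion for eta quotients \cite[Theorem 1.64]{Ono}, which applies because $24$ divides $8(1-K^2)$, and from the modularity of theta series of even lattices of even rank. For even $K$, the same two results apply to $\varphi u_K$ and $\varphi\Theta_K$, and we divide their product by $\varphi^2$. Therefore
$$V_K:=A\,\theta M_K-KB_KM_K$$
is a weakly holomorphic modular form of weight $4$ on $\Gamma_1(N)$, with integer coefficients.

\begin{lemma}\label{lem:V}
Let $K\in\mathcal K$ and $e_K=-(K-1)(K-11)/24$.
\begin{enumerate}
\item We have $V_K\equiv(q^K;q^K)_\infty\,g_K(q)$.
\item The series $(V_K|S)(K\tau)$ has coefficients in $\Z_{(3)}$, and the first exponent whose coefficient is not divisible by $3$ is $e_K$.
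\end{enumerate}
\end{lemma}

\begin{proof}
We have $A\equiv1$. Since $\sigma_1(n)\equiv\sigma_3(n)$, we also have
$$\frac{\theta u_K}{u_K}=K\sum_{n\geq1}\sigma_1(n)(q^n-q^{Kn})\equiv KB_K.$$
Hence $V_K\equiv u_K\,\theta\Theta_K$, which is (1).

Let $\Theta_K^*$ be the theta series of the dual lattice $A_{K-1}^*$, and let $\tilde u_K=\eta(\tau/K)/\eta(\tau)^K$. The transformation formulas for $\eta$, $E_2$, $E_4$ and $\Theta_K$ give
$$M_K|S=\frac{\tilde u_K\Theta_K^*}K,\qquad A|S=\tfrac12E_2(\tau/2)-E_2(\tau)\equiv1,\qquad B_K|S=\frac{E_4(\tau)-K^{-4}E_4(\tau/K)}{240}.$$
As $3$ divides $K^2-1$, all the coefficients and all the exponents of these series lie in $\Z_{(3)}$. Now compare
\begin{align*}
\frac{\theta\tilde u_K}{\tilde u_K}&=\frac{1-K^2}{24K}+\sum_{n\geq1}\sigma_1(n)\left(Kq^n-K^{-1}q^{n/K}\right),\\
K\,B_K|S&=\frac{K^4-1}{240K^3}+\sum_{n\geq1}\sigma_3(n)\left(Kq^n-K^{-3}q^{n/K}\right).
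\end{align*}
The ratio of the second constant term to the first is $-(K^2+1)/(10K^2)\equiv1$, so the two series are congruent. Since $M_K$ has weight $0$, we have $(\theta M_K)|S=\theta(M_K|S)$, and we conclude that
$$V_K|S\equiv K^{-1}\tilde u_K\,\theta\Theta_K^*.$$
The minimal vectors of $A_{K-1}^*$ have squared length $(K-1)/K$. There are $2K$ of them if $K\geq3$, and $2$ if $K=2$. Because $K\equiv2$, the first term of $\theta\Theta_K^*$ is thus a unit of $\Z_{(3)}$ times $q^{(K-1)/(2K)}$. The first term of $\tilde u_K$ is $q^{(1-K^2)/(24K)}$. Adding these exponents and multiplying by $K$ gives $e_K$.
\end{proof}

Let $U_K$ be the operator $\sum c(n)q^n\mapsto\sum c(Kn)q^n$. Since $K$ divides $N$, it preserves weakly holomorphic forms of weight $4$ on $\Gamma_1(N)$. Put
$$f:=\sum_{K\in\mathcal K}\mu(k'/K)\,V_K|U_K.$$
Assume that Proposition \ref{prop:nonvan} is false. By Lemma \ref{lem:V}(1), we have
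$$V_K|U_K\equiv(q;q)_\infty\sum_{n\geq1}\gamma_K(Kn)q^n,$$
so $f\equiv0$. We will contradict the $q$-expansion principle by computing one coefficient of $f|S$.

We have
$$\big((V_K|U_K)|S\big)(\tau)=\frac1{K\tau^4}\sum_{j=0}^{K-1}V_K\left(\frac{j\tau-1}{K\tau}\right).$$
The term $j=0$ is $K^3(V_K|S)(K\tau)$. For $j\neq0$, let $c=\gcd(j,K)\leq K/2$, and write
$$\begin{pmatrix}j&-1\\K&0\end{pmatrix}=\alpha\begin{pmatrix}c&b\\0&K/c\end{pmatrix},\qquad\alpha\in\mathrm{SL}_2(\Z),\ b\in\Z.$$
The corresponding term is a constant multiple of $(V_K|\alpha)\big((c^2\tau+bc)/K\big)$. Since $\eta^KV_K$ is holomorphic at every cusp, all the exponents in $V_K|\alpha$ are at least $-K/24$. So all the exponents in this term are at least $-c^2/24\geq-K_0^2/96$.

Now $K_0\geq17$ implies that $e_{K_0}<-K_0^2/96$, and also that $e_{K_0}<e_K$ for $2\leq K<K_0$. By the first inequality, only the terms with $j=0$ contribute to the coefficient of $q^{e_{K_0}}$ in $f|S$. By the second inequality and Lemma \ref{lem:V}(2), this coefficient is a unit of $\Z_{(3)}$. This is the desired contradiction.

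\subsection{The case $K_0\leq14$}
Now $K_0\in\{2,5,8,11,14\}$, and the description of $K_0$ at the beginning of this section shows that
$$k'\in\{2,5,8,11,14\}\cup\{4,10,16,22,25,28,55,121\}.$$

For $K=2,5,8,11,14$, we split the first $K-2$ coordinates of $\Z^K$ into blocks, using respectively no block and blocks of sizes $(3)$, $(3,3)$, $(9)$ and $(9,3)$. The cyclic permutations of the blocks generate a $3$-group. Modulo $3$, we may therefore restrict the sum defining $\Theta_K$ to the vectors $v$ which are constant on each block. For such a vector, $(v_1^2+\cdots+v_K^2)/2\equiv v_K^2$, so $\theta\Theta_K$ is congruent to the generating function of those with $3\nmid v_K$. Listing them gives
\begin{align*}
\theta\Theta_2&\equiv2q+2q^4+2q^{16}+O(q^{25}),&\theta\Theta_5&\equiv2q+q^{10}+O(q^{16}),\\
\theta\Theta_{11}&\equiv2q+2q^4+2q^{16}+O(q^{25}),&\theta\Theta_8&\equiv2q+2q^4+q^7+O(q^{10}),\\
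\theta\Theta_{14}&\equiv2q+q^{10}+q^{13}+O(q^{16}).
\end{align*}
Multiplying by $(q;q)_\infty^{-K}\equiv(q;q)_\infty(q^3;q^3)_\infty^{-(K+1)/3}$, we obtain the following residues modulo $3$.
$$\begin{array}{c|ccccc}
K&2&5&8&11&14\\\hline
\gamma_K(K)&1&2&1&1&2\\
\gamma_K(2K)&1&0&&2&
\end{array}$$
We can now check \eqref{eq:nonvan} in each case.
\begin{itemize}
\item If $k'\in\{2,4,5,8,11,16,25,121\}$, then $\mathcal K$ has a single element, and we take $n=1$.
\item If $k'\in\{14,28\}$, then $\mathcal K=\{2,14\}$, the two signs $\mu(k'/K)$ are opposite, and we take $n=1$.
\item If $k'=22$, then $\mathcal K=\{2,11\}$, the two signs are equal, and we take $n=1$.
\item If $k'=10$ or $k'=55$, then $\mathcal K=\{2,5\}$ or $\mathcal K=\{5,11\}$, the two signs are equal, and we take $n=2$.
\end{itemize}
This completes the proof of Proposition \ref{prop:nonvan}, and hence of Theorem \ref{th:answer}.\qed

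\end{document}
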